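\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof of the K\H{o}v\'ari-S\'os-Tur\'an theorem\\ for hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical extension of the K\H{o}v\'ari-S\'os-Tur\'an theorem says that a bipartite graph $H$ with degrees at most $k$ on one side has extremal number $O_H(n^{2-1/k})$. Hunter, Milojevi\'c, Sudakov and Tomon proved an induced version for $K_{s,s}$-free host graphs, in which the constant is a polynomial in $s$ of degree linear in $|V(H)|$. We give a short, self-contained proof of their theorem, with the improved bound $(4s)^{|V(H)|}n^{2-1/k}$. The hypergraph machinery of the original argument is replaced by one counting lemma, which is applied once to each side of $H$.
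\end{abstract}

\section{Introduction}

This note gives a simple way to find induced bipartite subgraphs in graphs with many edges and no large complete bipartite subgraph. Write $\ex(n,H)$ for the largest number of edges that an $n$-vertex graph can have without containing $H$ as a subgraph. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} showed that $\ex(n,K_{k,t})=O_{k,t}(n^{2-1/k})$. By a theorem of F\"uredi \cite{Furedi} and of Alon, Krivelevich and Sudakov \cite{AKS}, the same exponent works for every bipartite graph whose degrees on one side are at most $k$.

Forbidding $H$ only as an induced subgraph does not usually limit the number of edges, since the host graph may be complete. The question becomes meaningful once $K_{s,s}$ is excluded as well. Following Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}, let $\ex^*(n,H,s)$ be the largest number of edges in an $n$-vertex graph that has neither $K_{s,s}$ as a subgraph nor $H$ as an induced subgraph. They conjectured that $\ex^*(n,H,s)=O_{H,s}(\ex(n,H))$ for connected bipartite $H$. Their main theorem states that if $H=(A,B;E)$ has nonempty sides and all degrees in $B$ are at most $k$, then
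\begin{equation}\label{eq:old}
\ex^*(n,H,s)\le (4|A||B|s)^{4|V(H)|+10}\,n^{2-1/k}.
\end{equation}
We briefly review the work closest to ours.

\medskip\noindent
\textbf{Earlier proofs.} Bounds of the form $O_{H,s}(n^{2-\varepsilon_H})$ were obtained by Gir\~ao and Hunter \cite{GH} and by Bourneuf, Buci\'c, Cook and Davies \cite{BBCD}. As explained in \cite{HMST}, the hard part of \eqref{eq:old} is to make the exponent of $s$ linear in $|V(H)|$ rather than quadratic. To achieve this, the proof there finds many independent sets of size $2|A|$ by Ramsey supersaturation. It then runs a density increment to pass to a ``superspread'' hypergraph, and shows that some edge of this hypergraph avoids several families of bad tuples. A separate greedy argument embeds $B$. Fox, Nenadov and Pham \cite{FNP} later obtained the exponent $2-1/k$ for a wider class of host graphs. For $K_{s,s}$-free graphs, their argument gives the factor $s^{O(|V(H)|^2)}$, so it does not recover \eqref{eq:old}.

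\medskip\noindent
\textbf{Inductive counting.} Our argument uses a counting technique of Rosenfeld \cite{Rosenfeld}. One proves by induction that each added coordinate multiplies the number of valid objects by a large factor, and uses this growth to show that exceptional objects are rare. Wanless and Wood \cite{WW} developed the technique into a general framework, with independent transversals among its applications. Our use of it is close in spirit to the work of Hurley and Pirot \cite{HP} and Martinsson \cite{Martinsson} on colouring triangle-free graphs.

\medskip\noindent
\textbf{Other related work.} Axenovich and Zimmermann \cite{AZ} studied the problem in bipartite host graphs. For bounds on $\ex^*(n,H,s)$ for other families of bipartite graphs $H$, see Sheffield \cite{Sheffield} and Dong, Gao, Li and Liu \cite{DGLL}.

\subsection{Main result}

We prove the following strengthening of \eqref{eq:old}.

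\begin{theorem}\label{thm:main}
Let $k$ and $s$ be positive integers, and let $H=(A,B;E)$ be a bipartite graph in which no vertex of $B$ has more than $k$ neighbours. Then
\[
\ex^*(n,H,s)\le (4s)^{|V(H)|}\,n^{2-1/k}.
\]
\end{theorem}

As in \cite{HMST}, we embed $A$ into a set supplied by dependent random choice. The new observation is that the independent sets inside it need no cleaning: one chosen uniformly at random already works with positive probability. The statement which proves this also supplies the count needed for its own induction step, and it embeds $B$ as well.

\subsection{Applications}

Section 3 of \cite{HMST} contains results on induced trees, induced $C_4$-free subgraphs, induced subdivisions and a lopsided form of the Erd\H{o}s-Hajnal conjecture. These depend on the superspread hypergraph argument only through a variant of \eqref{eq:old} for denser graphs, namely \cite[Theorem 2.1(ii)]{HMST}. Our proof gives this variant too, so it can be substituted in all four applications with no other change.

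\section{Embedding graphs with one side of bounded degree}\label{sec:proof}

We prove Theorem~\ref{thm:main} together with the variant just mentioned. For the whole section, let $k$, $s$ and $H$ be as in Theorem~\ref{thm:main}, and write $a=|A|$, $b=|B|$ and $h=a+b$. Let $G$ be a $K_{s,s}$-free graph on $n\ge1$ vertices. For $v\in V(G)$, the set $N[v]$ consists of $v$ and its neighbours in $G$.

\begin{theorem}\label{thm:full}
Let $m=(4s)^h$. Each of the following conditions forces an induced copy of $H$ in $G$:
\begin{itemize}
\item[(i)] $e(G)\ge m\,n^{2-1/k}$;
\item[(ii)] $n\ge m^2$ and $e(G)\ge n^{2-1/(4k)}$.
\end{itemize}
\end{theorem}

Part (i) gives Theorem~\ref{thm:main}. Part (ii) implies \cite[Theorem 2.1(ii)]{HMST}, which has the same condition on $e(G)$ and requires $n\ge(4abs)^{8h+20}$. We keep the three-step plan of \cite{HMST}.

\begin{description}
\item[Step 1.] Use dependent random choice to obtain a large set $X$, any $k$ of whose vertices have many common neighbours.
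\item[Step 2.] Map $A$ to a uniformly random independent tuple in $X$, and check that many candidates remain for each vertex of $B$.
\item[Step 3.] Choose distinct, pairwise non-adjacent candidates for the vertices of $B$.
\end{description}

Steps 2 and 3 follow from the same lemma, which we prove first.

\subsection{Counting independent transversals}

Say that a vertex $v$ \emph{almost covers} a set $W\subseteq V(G)$ if $|W\setminus N[v]|<|W|/(2s)$. The absence of $K_{s,s}$ enters only through the next observation, a version of \cite[Claim 2.2]{HMST} for closed neighbourhoods.

\begin{claim}\label{claim:cover}
If $|W|\ge4s$, then fewer than $s$ vertices almost cover $W$.
\end{claim}

\begin{proof}
Suppose that $S$ is a set of $s$ such vertices. The sets $W\setminus N[v]$ with $v\in S$ have fewer than $|W|/2$ elements in total, so more than $2s$ vertices lie in $\bigcap_{v\in S}N[v]$. At least $s$ of them are outside $S$, and these form a $K_{s,s}$ with $S$, a contradiction.
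\end{proof}

An \emph{independent transversal} of sets $X_1,\dots,X_t\subseteq V(G)$ is a tuple $x=(x_1,\dots,x_t)$ of distinct, pairwise non-adjacent vertices with $x_i\in X_i$ for all $i$. The sets $X_i$ may overlap or coincide. The following lemma says that a typical independent transversal has many common non-neighbours in any large set. An analogous estimate for tuples whose coordinates are sampled independently, with no condition on adjacency, appears in \cite[Lemma 3.1]{FNP}.

\begin{lemma}\label{lem:key}
Let $L\ge1$ and $0\le t\le L/2$ be integers, and let $X_1,\dots,X_t\subseteq V(G)$ each have at least $L(2s)^t$ elements. Let $\cI$ be the set of their independent transversals.
\begin{itemize}
\item[(a)] The set $\cI$ is nonempty.
\item[(b)] Let $J\subseteq[t]$. Suppose that each $x\in\cI$ is assigned a set $W(x)\subseteq V(G)$ of size at least $L(2s)^t$, which depends only on the coordinates $x_i$ with $i\notin J$. Then all but at most $\frac tL|\cI|$ tuples $x\in\cI$ satisfy
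\begin{equation}\label{eq:good}
\Big|W(x)\setminus\bigcup_{j\in J}N[x_j]\Big|\ge\frac{|W(x)|}{(2s)^t}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Fix $L$. We prove both parts together by induction on $t$. If $t=0$, then $\cI$ consists of the empty tuple, which satisfies \eqref{eq:good}. Now let $t\ge1$, so that $L\ge2$.

For $j\in[t]$, let $\cI_j$ be the set of independent transversals of the $t-1$ sets $X_i$ with $i\ne j$. Apply the induction hypothesis to these sets, with the constant assignment $W=X_j$ and with all $t-1$ indices in the role of $J$. It shows that $\cI_j$ is nonempty and, since $(t-1)/L\le1/2$, that at least half of its members $(x_i)_{i\ne j}$ satisfy
\[
\Big|X_j\setminus\bigcup_{i\ne j}N[x_i]\Big|\ge\frac{|X_j|}{(2s)^{t-1}}\ge2sL.
\]
Every vertex counted on the left extends $(x_i)_{i\ne j}$ to a member of $\cI$. Therefore
\begin{equation}\label{eq:growth}
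|\cI|\ge sL\,|\cI_j|>0\qquad\text{for every }j\in[t],
\end{equation}
which proves (a).

For (b), let $x\in\cI$, and remove the sets $N[x_j]$, $j\in J$, from $W(x)$ in increasing order of $j$. Just before $N[x_j]$ is removed, what remains is
\[
W_j(x)=W(x)\setminus\bigcup_{i\in J,\ i<j}N[x_i].
\]
This set is determined by the coordinates other than $x_j$.

If $x$ violates \eqref{eq:good}, then one of the at most $t$ removals keeps less than a $1/(2s)$ fraction of the current set. That is, $x_j$ almost covers $W_j(x)$ for some $j\in J$. For the least such $j$, we have
\[
|W_j(x)|\ge\frac{|W(x)|}{(2s)^{t-1}}\ge2sL\ge4s.
\]
Hence, once this index $j$ and the tuple $(x_i)_{i\ne j}\in\cI_j$ are given, Claim~\ref{claim:cover} leaves fewer than $s$ possibilities for $x_j$. By \eqref{eq:growth}, the number of tuples violating \eqref{eq:good} is at most
\[
\sum_{j\in J}s\,|\cI_j|\le\frac tL\,|\cI|.\qedhere
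\]
\end{proof}

\subsection{Completing the proof}

It remains to carry out the three steps. The first is the usual dependent random choice argument \cite{AKS,FS}, applied as in \cite{HMST}. We include it to keep the proof self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
\emph{Step 1.} Choose $r$ vertices of $G$ independently and uniformly at random, where $r=k$ in case (i) and $r=2k$ in case (ii). Let $Y$ be their common neighbourhood. By convexity,
\[
\bE|Y|=\sum_{v\in V(G)}\Big(\frac{\deg v}{n}\Big)^r\ge n\Big(\frac{2e(G)}{n^2}\Big)^r.
\]
There are at most $n^k$ nonempty sets of at most $k$ vertices. If such a set has fewer than $m$ common neighbours, then it lies in $Y$ with probability at most $(m/n)^r$. Delete from $Y$ one vertex of each set of this kind that it contains, and call the result $X$. Then
\[
\bE|X|\ge n\Big(\frac{2e(G)}{n^2}\Big)^r-n^k\Big(\frac mn\Big)^r\ge
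\begin{cases}
(2m)^k-m^k&\text{in case (i)},\\
4^k\sqrt n-1&\text{in case (ii)}.
\end{cases}
\]
Both bounds are at least $m$. We may thus fix a set $X$ with $|X|\ge m$ in which every subset of size at most $k$ has at least $m$ common neighbours. This includes the empty subset, whose common neighbourhood is $V(G)\supseteq X$.

\medskip\noindent
\emph{Step 2.} Put $L=2^h$. Then $m=L(2s)^h$, $L\ge2h$ and $L=2^a2^b>ab$. Identify $A$ with $[a]$, and let $\cI$ be the set of independent transversals of $X_1=\dots=X_a=X$. It is nonempty by Lemma~\ref{lem:key}(a). For $v\in B$ and $x\in\cI$, let $W^v(x)$ be the common neighbourhood of $\{x_i:i\in N_H(v)\}$, so that $|W^v(x)|\ge m$ by Step 1. Define the set of \emph{candidates} for $v$ as
\[
U^v(x)=W^v(x)\setminus\bigcup_{j\in A\setminus N_H(v)}N[x_j].
\]
Apply Lemma~\ref{lem:key}(b) with $t=a$, $J=A\setminus N_H(v)$ and $W=W^v$. It shows that all but at most $\frac aL|\cI|$ tuples $x\in\cI$ satisfy
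\[
|U^v(x)|\ge\frac{m}{(2s)^a}=L(2s)^b.
\]
Since $ab<L$, some $x\in\cI$ satisfies this for all $v\in B$ at once. Fix such an $x$.

\medskip\noindent
\emph{Step 3.} By Lemma~\ref{lem:key}(a) with $t=b$, the sets $U^v(x)$, $v\in B$, have an independent transversal $(y_v)_{v\in B}$. If $i\in N_H(v)$, then $y_v$ is adjacent to $x_i$. For every other $i\in A$, it is distinct from and non-adjacent to $x_i$. Each of the tuples $(x_i)_{i\in A}$ and $(y_v)_{v\in B}$ consists of distinct, pairwise non-adjacent vertices, so together they induce a copy of $H$.
\end{proof}

\section{Concluding remarks}

The linear exponent comes from inequality \eqref{eq:growth}. If the $a$ coordinates are sampled from $X$ independently, the natural lower bound on the probability that they form an independent set is $s^{-O(a^2)}$; see \cite[Lemma 3.2]{FNP}. To make a failure probability of order $abs/|X|$ smaller than this, one takes $|X|=s^{\Theta(a^2)}$. Inequality \eqref{eq:growth} instead compares independent $t$-tuples with independent $(t-1)$-tuples. It pays only for the $t-1$ non-edges at one vertex, rather than for all $\binom t2$ of them.

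For fixed $k$, the exponent of $s$ in Theorem~\ref{thm:main} has the right order. Indeed, for large $s$, the random construction in \cite[Section 1.1]{HMST} gives $K_{s,s}$-free graphs with $n=s^{\Omega(h)}$ vertices, at least $n^2/4$ edges and independence number less than $h/2$. These graphs contain no induced bipartite graph on $h$ vertices. A coefficient of $n^{2-1/k}$ that is valid for all $n$ must therefore be at least $s^{\Omega(h/k)}$.

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{AZ} M. Axenovich and J. Zimmermann, Induced Tur\'an problem in bipartite graphs, \emph{Discrete Appl. Math.} 360 (2025), 497--505.

\bibitem{BBCD} R. Bourneuf, M. Buci\'c, L. Cook and J. Davies, On polynomial degree-boundedness, arXiv:2311.03341.

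\bibitem{DGLL} Z. Dong, J. Gao, R. Li and H. Liu, Induced rational exponents and bipartite subgraphs in $K_{s,s}$-free graphs, arXiv:2506.09020.

\bibitem{FNP} J. Fox, R. Nenadov and H. T. Pham, The largest subgraph without a forbidden induced subgraph, arXiv:2405.05902.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{Furedi} Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} 11 (1991), 75--79.

\bibitem{GH} A. Gir\~ao and Z. Hunter, Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree, arXiv:2310.18452.

\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon, K\H{o}v\'ari-S\'os-Tur\'an theorem for hereditary families, arXiv:2401.10853.

\bibitem{HP} E. Hurley and F. Pirot, Colouring locally sparse graphs with the first moment method, arXiv:2109.15215.

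\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Martinsson} A. Martinsson, A simplified proof of the Johansson-Molloy theorem using the Rosenfeld counting method, arXiv:2111.06214.

\bibitem{Rosenfeld} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27(3) (2020), P3.43.

\bibitem{Sheffield} N. S. Sheffield, New bounds for induced Tur\'an problems, arXiv:2504.19094.

\bibitem{WW} I. M. Wanless and D. R. Wood, A general framework for hypergraph colouring, arXiv:2008.00775.

\end{thebibliography}

\end{document}
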